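# A normal form for commuting rational functions, with sharp bounds for centralizers and periodic curves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Maps are nonconstant rational functions over $\mathbb C$. Juxtaposition denotes composition, and $B^n$ is the $n$-th iterate of $B$. A map of degree $d\ge2$ is *special* if it is a Lattès map or is conjugate to $z^{\pm d}$ or $\pm T_d$. Let $C(B)$ be the semigroup of maps commuting with $B$, and put $C_\infty(B)=\bigcup_n C(B^n)$. Write $A\sim B$ if $A$ and $B$ are joined by a chain of elementary transformations $PW\to WP$.

### Known results

Let $B$ be non-special of degree $d\ge 2$.

* Ritt [R2] proved that every element of $C(B)$ of degree at least two shares an iterate with $B$. He described the polynomials that share an iterate [R1], but suggested that for rational functions "no great order may reign in this class".
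* Pakovich [P1, P2] proved that $C(B)$, modulo the relation $XB^i=YB^j$, is a finite group $G_B$. Its order is bounded by a computable function of $d$, and it is a quotient of the fundamental group of a finite graph. It is metacyclic for polynomials, and equals $\operatorname{Aut}(B)$ for indecomposable or generically decomposable $B$. He asked which groups occur [P4, Problem 2.3].
* Beaumont [Be] proved Pakovich's conjecture that $C_\infty(B)=C(B^N)$ for some $N=N(B)$. The proof is not effective.
* Pakovich [P3] described the periodic curves of non-special split maps $(A_1,A_2)$ by functional equations. In [P5] he bounded their periods by an ineffective constant depending on the pair, and noted that no bound in terms of the degree is known. For polynomials, the curves were classified by Medvedev and Scanlon [MS]. In that case Ghioca and Nguyen [GN] obtained the bound $d^{2d^4}/2$, and a refinement by Pakovich gives $d^2$ (see the introduction of [P5]).

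### New results

A *normal pair* $(K,R)$ consists of a finite group $K$ of Möbius transformations and a map $R$ of degree at least two such that
$$R\mu=\phi(\mu)R\qquad(\mu\in K)$$
for some automorphism $\phi$ of $K$. Put
$$S(K,R)=\{\mu R^k:\mu\in K,\ k\ge0\}.$$
This semigroup is the non-negative half of the group $K\rtimes_\phi\mathbb Z$.

**Theorem A (normal form).** *For every non-special $B$ there are a map $A\sim B$ and a normal pair $(K,R)$ with*
$$C_\infty(A)=S(K,R).$$
*There are also maps $U,V$ and an integer $s\geq1$ with $BU=UA$, $AV=VB$, $UV=B^s$ and $VU=A^s$. A map $X$ commutes with $B^n$ if and only if $XB^s=UYV$ for some $Y\in S(K,R)$ commuting with $A^n$.*

The next theorem solves [P4, Problem 2.3].

**Theorem B.** *(i) A finite group is isomorphic to $G_B$ for some non-special $B$ if and only if it has a normal subgroup that is cyclic, dihedral, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$, with cyclic quotient.*

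*(ii) The maximum of $|G_B|$ over non-special $B$ of degree $d$ is exactly $2d-2$, with seven exceptions. It is $24$ for $d=5,7,9$, it is $60$ for $d=11,19,29$, and it is $120$ for $d=49$.*

**Theorem C.** *If $B$ is non-special of degree $d$, then $C_\infty(B)=C(B^N)$ for some $N\le d-1$, except that for $d=3$ the bound is $4$. These bounds are optimal for every $d$.*

A *curve* will mean an irreducible curve in $\mathbb P^1\times\mathbb P^1$ that is neither vertical nor horizontal.

**Theorem D.** *Let $A_1,A_2$ be non-special of degree $d$, and suppose that $(A_1,A_2)$ has a periodic curve.*

*(i) There are a normal pair $(K,R)$, elements $\mu_1,\mu_2\in K$, an integer $l\ge1$ and maps $\pi_1,\pi_2$ with $A_i\pi_i=\pi_i\mu_iR^l$. The periodic curves are exactly the images under $(\pi_1,\pi_2)$ of the graphs $z_2=Y(z_1)$ and $z_1=Y(z_2)$, where $Y\in S(K,R)$.*

*(ii) All periodic curves are invariant under a single iterate $(A_1,A_2)^N$ with $N\le 2d-2$, except that for $d=5$ the bound is $12$. For every $d$, the bound is the period of some curve for some such pair.*

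Finally, we describe maps with a common iterate. They need not commute and may be special. A *move* replaces a tuple $(P_1W,\dots,P_mW)$ by $(WP_1,\dots,WP_m)$. Moves go back to Ritt [R2], who interleaved them with compositions to generate commuting pairs.

**Theorem E.** *Maps $X_1,\dots,X_m$ of degree at least two have a common iterate if and only if their tuple is obtained by finitely many moves from a tuple of elements of some $S(K,R)$.*

The main idea is to let the whole centralizer act on one field, the inversive closure of difference algebra. Lüroth's theorem then produces a single rational subfield that is stable under all elements of degree at least one.

### Results used

**(F1)** [P1] If $B$ is non-special, then $G_B$ is a finite group. In particular, each $X\in C(B)$ satisfies $X^a=B^b$ for some $a\ge1$, $b\ge0$.

**(F2)** [P2, §2.4], [Mi] A map is special if and only if an iterate is special. If $BU=UA$, then $A$ is special if and only if $B$ is. A special map has at most four postcritical points and at most two periodic critical points, and all its cycles are repelling or superattracting.

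Two results from [P3], needed only for Theorem D, are stated in §5.

## 2. The normal form

Let $B$ be any map of degree $d\ge2$. In an algebraic closure of $\mathbb C(x)$, choose elements $x_j$, $j\in\mathbb Z$, with $x_0=x$ and $B(x_{j+1})=x_j$. Put
$$L=\bigcup_j\mathbb C(x_j).$$
Automorphisms of $L$ are taken over $\mathbb C$ and act on the right. Let $\sigma$ be the automorphism given by $x_j^\sigma=x_{j-1}$. Let $Z_n$ be the centralizer of $\sigma^n$ in $\operatorname{Aut}L$, and put $\mathcal G=\bigcup_n Z_n$. This is a group.

A *line* is a subfield $\mathbb C\subsetneq F\subset L$ that is finitely generated over $\mathbb C$. Every line lies in some $\mathbb C(x_j)$, so by Lüroth's theorem it has the form $\mathbb C(w)$. For lines $F,F'$, put $[F:F']=[E:F']/[E:F]$, where $E$ is any line containing both.

This index is multiplicative and invariant under $\operatorname{Aut}L$. Hence
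$$\delta(g)=[F:F^g]$$
does not depend on $F$ and defines a homomorphism $\operatorname{Aut}L\to\mathbb Q_{>0}$, with $\delta(\sigma)=d$.

If $F=\mathbb C(w)$ and $F^g\subset F$, define a map $g_w$ by $w^g=g_w(w)$. Then
$$\deg g_w=\delta(g),\qquad (gh)_w=g_wh_w.$$

**Lemma 1.** *Let $F=\mathbb C(w)$ be a line with $x\in F$ and $F^\sigma\subset F$. Put $A=\sigma_w$.*

*(a) The assignment $g\mapsto g_w$ is injective on $\{g\in\mathcal G:F^g\subset F\}$. If $g\in Z_n$, then $g_w\in C(A^n)$.*

*(b) If $X\in C(A^n)$ and $X^a=A^b$ with $a\ge1$, $b\ge0$, then $X=g_w$ for some $g\in Z_n$.*

*(c) If $B$ is non-special, then every $X\in C(A^n)$ arises in this way, and $G_{B^n}\cong Z_n/\langle\sigma^n\rangle$.*

*Proof.* Put $w_j=w^{\sigma^{-nj}}$. Then $A^n(w_{j+1})=w_j$ and $L=\bigcup_j\mathbb C(w_j)$. An endomorphism of $L$ commuting with $\sigma^n$ is therefore determined by the image of $w$. This gives (a).

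In (b), the embeddings $w_j\mapsto X(w_j)$ are compatible and define an endomorphism $g$ commuting with $\sigma^n$. Since $g^a$ and $\sigma^b$ agree on $w$, they are equal. So $g$ is invertible.

For (c), write $x=U(w)$. Then $BU=UA$, so $A^n$ is non-special, and (F1) supplies the hypothesis of (b). Taking $w=x$, we get a homomorphism $C(B^n)\to Z_n/\langle\sigma^n\rangle$ whose fibres are the classes defining $G_{B^n}$. It is surjective because $x^{g\sigma^{nj}}\in\mathbb C(x)$ for all large $j$. ∎

**Lemma 2.** *Let $H\subset\mathcal G$ be a subgroup containing $\langle\sigma\rangle$ with finite index, and put $H^+=\{g\in H:\delta(g)\ge1\}$. Any given line lies in a line $F=\mathbb C(w)\ni x$ such that $F^g\subset F$ for all $g\in H^+$.*

*The assignment $g\mapsto g_w$ identifies $H^+$ with $S(K,R)$ for a normal pair $(K,R)$. If $r=\deg R$, then $d=r^l$ for an integer $l$, and $[H:\langle\sigma\rangle]=l|K|$. If $B$ is non-special, so is $R$.*

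*Proof.* Choose $E=\mathbb C(x_j)$, $j\ge0$, containing the given line. Then $E^\sigma\subset E$. Let $F$ be the compositum of all the fields $E^g$ with $g\in H^+$. Since $H^+$ is a semigroup, $F^h\subset F$ for all $h\in H^+$.

Each coset $\langle\sigma\rangle g$ in $H$ has exactly one element with $1\le\delta<d$. Call these elements $g_1,\dots,g_m$. Every element of $H^+$ has the form $\sigma^kg_i$ with $k\ge0$, and $E^{\sigma^kg_i}\subset E^{g_i}$. Thus $F=E^{g_1}\cdots E^{g_m}$ is a line.

By finiteness of the index, $\ker(\delta|_H)$ is finite and $\delta(H)$ is infinite cyclic. Choose $\rho\in H$ such that $\delta(\rho)>1$ generates $\delta(H)$. Then $H=\ker(\delta|_H)\rtimes\langle\rho\rangle$. Let $K$ be the image of $\ker(\delta|_H)$ under $g\mapsto g_w$, and let $R=\rho_w$. Lemma 1(a) gives the identification, and the index formula follows.

Some positive power of $\rho$ lies in $\langle\sigma\rangle$. So $R$ shares an iterate with $\sigma_w$, which is semiconjugate to $B$. Now (F2) gives the last assertion. ∎

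We next bound $K$ in terms of $r$. The argument for (a) below is standard; compare [P6, §2].

**Lemma 3.** *Let $(K,R)$ be a normal pair, where $R$ has degree $r$ and is not conjugate to $z^{\pm r}$.*

*(a) If $K$ is cyclic of order $n$, then $n\le r$. If $K$ is dihedral of order $2n\ge4$, then $n\le r-1$.*

*(b) If $K$ contains a Klein four-group, then $r$ is odd. If $K$ is $\mathfrak S_4$ or $\mathfrak A_5$, then $\gcd(r,6)=1$.*

*(c) If $K=\mathfrak A_5$, then $r\equiv\pm1\pmod 5$ when $\phi$ is inner, and $r\equiv\pm2\pmod5$ when $\phi$ is outer.*

*(d) Let $K=\mathfrak A_4$ and $r=3$. Then $R$ is special if and only if $\phi$ is inner.*

*Proof.* Let $\mu\in K$ have order $n\ge2$. Choose coordinates in the source and the target so that $\mu(z)=\zeta z$ and $\phi(\mu)(z)=\zeta^az$, where $\gcd(a,n)=1$. Then $R(z)=z^a\cdot Q(z^n)$ for some $Q\in\mathbb C(z)$, and $R$ maps $\{0,\infty\}$ into itself.

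Suppose that $\langle\mu,\tau\rangle\subset K$ is dihedral of order $2n$. Then $\tau$ and $\phi(\tau)$ both exchange $0$ and $\infty$, so exactly one of these two points is a zero of $R$. Its multiplicity is $\pm a$ modulo $n$, and the other zeros form free $\langle\mu\rangle$-orbits. Hence
$$r\equiv\pm a\pmod n. \tag{1}$$
Applying (1) with $n=2,3,5$ gives (b) and (c). For (c), recall that an outer automorphism of $\mathfrak A_5$ sends an element of order five to a conjugate of its square.

For (a), the inequality $n\le r$ is clear if $n\le2$. If $n\ge3$, the cyclic subgroup of order $n$ is $\phi$-invariant, so we may use the same coordinate in the source and the target. Since $R$ is not a monomial, it has a zero or a pole in $\mathbb C^*$, and hence at least $n$ zeros or $n$ poles. So $n\le r$. In the dihedral case, (1) excludes $n=r$.

For (d), the orbits of $\mathfrak A_4$ have size $4$, $6$ or $12$, and exactly two have size $4$. The critical divisor of $R$ is invariant and has degree four. It is therefore one of these two orbits, $T$, and all critical points are simple. Call the other orbit $T'$.

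Each element of order three has one fixed point in $T$ and one in $T'$, with inverse multipliers. The multiplier at the point of $T$ determines its conjugacy class. If $\mu$ has multiplier $\omega$ at $t\in T$, then $\phi(\mu)$ has multiplier $\omega^2$ at $R(t)$. Outer automorphisms exchange the two classes of elements of order three. Hence $R(T)=T$ if $\phi$ is outer, and $R(T)=T'$ if $\phi$ is inner.

In the first case $R$ has four periodic critical points and is non-special. In the second, $R^{-1}(T')$ consists of $T$, counted twice, and an orbit of four simple points, which must be $T'$. Then $R$ is a self-covering of the orbifold with weight two on $T'$, so it is a Lattès map. ∎

**Proposition 4.** *If $B$ is non-special, then $\langle\sigma\rangle$ has finite index in $\mathcal G$.*

*Proof.* By Lemma 1(c) and (F1), $\langle\sigma\rangle$ has finite index in each $Z_n$. Lemmas 2 and 3, applied to $H=Z_n$, give
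$$[Z_n:\langle\sigma\rangle]\le\max(60,2d)\log_2d.$$
This bound is independent of $n$. So the increasing sequence $Z_{n!}$, whose union is $\mathcal G$, stabilizes. ∎

The next lemma is a field-theoretic form of the reduction used in [R2] and [P1].

**Lemma 5.** *Let $g_1,\dots,g_m\in\mathcal G$ map each of the lines $\mathbb C(x)\subset F=\mathbb C(w)$ into itself. Suppose that every product of $s\geq1$ of the $g_i$ maps $F$ into $\mathbb C(x)$. Then the tuple $((g_i)_x)_i$ is obtained from $((g_i)_w)_i$ by $s$ moves.*

*Proof.* Put $E_0=F$, and let $E_{j+1}$ be the compositum of $\mathbb C(x)$ and the fields $E_j^{g_i}$. By induction, $E_j^{g_i}\subset E_{j+1}\subset E_j$. The hypothesis gives $E_s=\mathbb C(x)$.

If $E_j=\mathbb C(u)$ and $E_{j+1}=\mathbb C(v)$, write $v=W(u)$ and $u^{g_i}=P_i(v)$. Then $(g_i)_u=P_iW$ and $(g_i)_v=WP_i$. ∎

**Proof of Theorem A.** Apply Lemma 2 to $H=\mathcal G$, and put $A=\sigma_w$. Lemma 1 gives $C_\infty(A)=S(K,R)$. Choose $s\geq1$ with $F^{\sigma^s}\subset\mathbb C(x)$. Lemma 5 gives $A\sim B$.

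Write $x=U(w)$ and $w^{\sigma^s}=V(x)$. Substituting one relation in the other, and applying $\sigma$ and $\sigma^s$, gives the four identities.

If $X\in C(B^n)$, then $X=g_x$ for a unique $g\in Z_n$, and $\delta(g)\ge1$. The map $Y=g_w$ commutes with $A^n$ and satisfies $XU=UY$. Hence $XB^s=UYV$.

Conversely, $XB^s=UYV$ gives $XU=UY$ by right cancellation. If $Y$ commutes with $A^n$, then $XB^nU=UYA^n=UA^nY=B^nXU$, so $X\in C(B^n)$. ∎

We record that $g_x\mapsto g_w$ is a degree-preserving embedding
$$C_\infty(B)\hookrightarrow S(K,R). \tag{2}$$

## 3. Proof of Theorem E

Every element of $S(K,R)$ of degree at least two has an iterate that is an iterate of $R$. So finitely many such elements have a common iterate. Moves preserve all semigroup relations, by right cancellation and the identities $(WP_i)W=W(P_iW)$. This proves sufficiency.

Conversely, let $X_i^{a_i}=B$ for all $i$. By Lemma 1(b), $X_i=(g_i)_x$ with $g_i\in Z_1$ and $g_i^{a_i}=\sigma$. We claim that the central subgroup $\langle\sigma\rangle$ has finite index in $H=\langle g_1,\dots,g_m\rangle$.

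Granting this, take $F$ from Lemma 2. A long product of the $g_i$ has large $\delta$, so it equals $h\sigma^k$ with $h\in H^+$ and $k$ large. It therefore maps $F$ into $\mathbb C(x)$, and Lemma 5 finishes the proof.

For non-special $B$, the claim follows from Proposition 4. Suppose that $B$ is special. The $X_i$ have the same Euclidean Thurston orbifold as $B$. Let $\Theta:\mathbb C\to\mathbb P^1$ be its universal covering, with deck group $\Lambda$. Each $X_i$ lifts to an affine map $t\mapsto\alpha_it+\beta_i$, and the linear parts of $\Lambda$ form a finite group [Mi].

Let $M\subset\mathbb C^*$ be generated by this finite group and the $\alpha_i$. Put $\alpha=\alpha_1^{a_1}$, so that $|\alpha|>1$. Each $\alpha_i^{a_i}/\alpha$ is a root of unity, so $\langle\alpha\rangle$ has finite index in $M$.

Let $X$ be a composite of the $X_i$. The linear part of any lift of $X$ lies in $M$, and its modulus is determined by $\deg X$. This leaves at most $[M:\langle\alpha\rangle]$ possibilities for it. Now choose $t_0$ such that $\Theta(t_0)$ is fixed by $B$. Then $X(\Theta(t_0))$ is also fixed by $B$, so some lift of $X$ sends $t_0$ into a finite set independent of $X$. The number of composites of any given degree is therefore bounded by a constant.

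Since $g_i^{-1}=g_i^{a_i-1}\sigma^{-1}$, multiplication by a power of $\sigma$ carries any finite subset of $\ker(\delta|_H)$ to a set of such composites, all of one degree. So this kernel is finite. As $\langle d\rangle$ has finite index in $\delta(H)$, the claim follows. ∎

## 4. The upper bounds in Theorems B and C

### The group $G_B$

Apply Lemma 2 to $H=Z_1$. By Lemma 1(c), $G_B=Z_1/\langle\sigma\rangle$. This group contains $K$ as a normal subgroup with quotient $\mathbb Z/l$. The classification of finite Möbius groups gives the necessity in Theorem B(i).

We have $|G_B|=l|K|$ and $d=r^l$. Moreover $\phi^l$ is inner, because $\sigma_w=\mu R^l$ commutes with $K$. If $K$ is cyclic or dihedral, Lemma 3 gives
$$l|K|\le2l(r-1)\le2(r^l-1)=2d-2.$$
For the other groups, Lemma 3 leaves only the following cases with $l|K|>2d-2$:

| $K$ | possible $(r,l)$ |
|---|---|
| $\mathfrak A_4$ | $(5,1),\ (3,2)$ |
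| $\mathfrak S_4$ | $(5,1),\ (7,1),\ (11,1)$ |
| $\mathfrak A_5$ | $(11,1),\ (19,1),\ (29,1),\ (7,2)$ |

This proves the upper bounds in Theorem B(ii).

### Centralizers of iterates

**Proposition 6.** *Let $B$ be non-special, and let $\sigma'\in\mathcal G$ satisfy $\delta(\sigma')=d$. Let $N$ be the order of the permutation $g\mapsto\sigma'g\sigma^{-1}$ of $\mathcal G$.*

*(a) $N\le2d-2$ for $d\ne5$, and $N\le12$ for $d=5$.*

*(b) If $\sigma'=\sigma$, then $N\le d-1$ for $d\ne3$, and $N\le4$ for $d=3$.*

*Proof.* Use Lemma 2 to write $\mathcal G=K\rtimes\langle\rho\rangle$ and $d=r^l$. Note that $\sigma'\in K\sigma$.

*Case 1: $K$ is cyclic of order $n$, or dihedral of order $2n\ge6$.* Let $K_0\cong\mathbb Z/n$ be the cyclic subgroup of order $n$. It is normal in $\mathcal G$, and $\mathcal G/K_0$ is $\mathbb Z$ or $\mathbb Z/2\times\mathbb Z$.

Suppose that $u\equiv v$ modulo $K_0$. Then $g\mapsto ugv^{-1}$ preserves each coset of $K_0$ and acts on it as an affine permutation $y\mapsto ay+b$ of $\mathbb Z/n$. The unit $a$ describes conjugation by $u$ and is independent of the coset.

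Let $m\le n$ be the period of $0$ under $y\mapsto ay+1$. Then $1+a+\dots+a^{m-1}=0$ in $\mathbb Z/n$, and hence $a^m=1$. So all these affine permutations have order dividing $m$.

If $K$ is cyclic or $\sigma'=\sigma$, take $(u,v)=(\sigma',\sigma)$ to get $N\le n$. Otherwise take $(u,v)=(\sigma'^2,\sigma^2)$ to get $N\le2n$. Lemma 3(a) now gives both assertions, except for (b) when $K$ is cyclic and $n=r=d$. In that case $l=1$, so $K$ and $\sigma$ generate $\mathcal G$. Then $N$ is the order of $a$ in $(\mathbb Z/n)^*$, which is at most $d-1$.

*Case 2: $K$ is the Klein four-group, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$.* There is a homomorphism $\psi$ that is injective on $K$ and maps $\mathcal G$ to $\mathfrak S_4$, or to $\mathfrak S_5$ if $K=\mathfrak A_5$. For the four-group, use the natural map to $K\rtimes\operatorname{Aut}K\cong\mathfrak S_4$. For the others, use the conjugation map to $\operatorname{Aut}K$.

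The pair $(\psi,\delta)$ is injective on $\mathcal G$. So $N$ divides the least common multiple of the orders of $u=\psi(\sigma')$ and $v=\psi(\sigma)$. These two permutations are congruent modulo $\psi(K)$. By Lemma 3, $d$ is odd and the possibilities are as follows.

* For the four-group, $u$ and $v$ both have order three or both have order dividing four. So $N\le4$.
* For $\mathfrak A_4$, either both are odd and $N\le4$, or both are even and $N\le6$. In the latter case $d\ge5$, by Lemma 3(d).
* For $\mathfrak S_4$, we have $N\le12$, and $d=5$ or $d\ge7$.
* For $\mathfrak A_5$, we have $d\ge7$. Either both are odd and $N\le12$, or both are even and $N\le15$. In the latter case $d\ge11$, by Lemma 3(b) and (c).

This proves (a). If $u=v$, then $N\le4$ in the first three cases and $N\le6$ in the last. This proves (b). ∎

For $\sigma'=\sigma$, the element $\sigma^N$ is central, so $\mathcal G=Z_N$. By Lemma 1, this proves the bound in Theorem C.

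## 5. Periodic curves

We use Pakovich's class of generalized Lattès maps only through the following facts. A map outside this class is non-special, and its iterates are also outside the class [P3, §2.3].

**(F3)** [P3, Theorem 4.14], as stated in [P5, Theorem 2.2]. For every non-special $A$ there are maps $\theta,B$ such that $A\theta=\theta B$ and $B$ is not a generalized Lattès map.

**(F4)** [P3, Theorem 1.1]. Suppose that $B_1,B_2$ have degree at least two and are not generalized Lattès maps. Every $(B_1,B_2)$-invariant curve has the form $(X_1,X_2)(\mathbb P^1)$, where for some maps $Y_1,Y_2,Q$ and some $s\ge0$,
$$B_iX_i=X_iQ,\qquad QY_i=Y_iB_i,\qquad X_iY_i=B_i^s,\qquad Y_iX_i=Q^s.$$

**Proof of Theorem D, apart from sharpness.** Choose $A_i\theta_i=\theta_iB_i$ as in (F3). The periodic curves of $(A_1,A_2)$ are exactly the images under $(\theta_1,\theta_2)$ of those of $(B_1,B_2)$. Indeed, an iterate of $(B_1,B_2)$ acts on the finite set of components of the preimage of a periodic curve, so some component is periodic.

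Let $(L,\sigma,x_j)$ and $(L',\sigma',y_j)$ be the data of §2 for $B_1$ and $B_2$, and put $y=y_0$. Let $\mathcal I$ be the set of $\mathbb C$-isomorphisms $h:L'\to L$ such that $\sigma'^nh=h\sigma^n$ for some $n\ge1$. For $h\in\mathcal I$, let $\Gamma_h$ be the curve with generic point $(x,y^h)$.

We first show that every $(B_1,B_2)$-periodic curve $\Gamma$ is some $\Gamma_h$. Let $n$ be its period, and apply (F4) to $(B_1^n,B_2^n)$. Put $P=X_2Y_1$ and $P'=X_1Y_2$. Then
$$PB_1^n=B_2^nP,\qquad P'P=B_1^{2ns},\qquad \Gamma=(B_1^{ns},P)(\mathbb P^1).$$
By the first identity, the rule $y_{nj}^h=P(x_{n(j+s)})$ defines an embedding $h:L'\to L$ with $\sigma'^nh=h\sigma^n$. By the second, its image contains every $x_{n(j-s)}$, so $h$ is surjective. By the third, $\Gamma=\Gamma_h$.

In particular $\mathcal I$ is nonempty. Use one of its elements to identify $L'$ with $L$. Then $\sigma'^n=\sigma^n$ for some $n$. Consequently $\sigma'\in\mathcal G$, $\delta(\sigma')=d$ and $\mathcal I=\mathcal G$.

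The curve $(B_1,B_2)(\Gamma_g)$ has generic point $(x^\sigma,y^{\sigma'g})$. Applying $\sigma^{-1}$ to both coordinates gives
$$(B_1,B_2)(\Gamma_g)=\Gamma_{\sigma'g\sigma^{-1}}.$$
Thus every $\Gamma_g$ is invariant under $(B_1,B_2)^N$, with $N$ as in Proposition 6(a). This proves the bound in (ii).

For (i), apply Lemma 2 to $H=\mathcal G$, with $F=\mathbb C(w)$ containing $x$ and $y$. Write $\theta_1(x)=\pi_1(w)$ and $\theta_2(y)=\pi_2(w)$. Then $A_1\pi_1=\pi_1\sigma_w$ and $A_2\pi_2=\pi_2\sigma'_w$, and both $\sigma_w$ and $\sigma'_w$ lie in $KR^l$.

The image of $\Gamma_g$ under $(\theta_1,\theta_2)$ has generic point $(\pi_1(w),\pi_2(w^g))$. If $\delta(g)\ge1$, this curve is the image of the graph of $g_w$. If $\delta(g)\le1$, applying $g^{-1}$ shows that it is the image of the transposed graph of $(g^{-1})_w$. ∎

If $A_1=A_2$, we may take $\sigma'=\sigma$. The smaller bound of Theorem C then applies to the periodic curves as well.

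## 6. Sharpness

### Dihedral examples

Put $n=d-1$ and $c=e^{\pi i/n}$. The map
$$R_0(z)=z\cdot\frac{2z^n+1}{z^n+2}$$
has degree $d$. It commutes with the group $D$ of order $2n$ generated by $z\mapsto c^2z$ and $\tau(z)=1/z$. It is non-special, since $0$ is a fixed point with multiplier $1/2$. Hence $|G_{R_0}|\ge2d-2$.

Let $\alpha_1(z)=cz$ and $\alpha_2(z)=c/z$, and put $A_i=\alpha_iR_0$. Both $\alpha_i$ lie in the nontrivial coset of $D$ in a dihedral group of order $4n$. Induction on $k$ gives
$$A_1^k\tau=(\alpha_1^k\tau\alpha_1^{-k})A_1^k,\qquad A_2^k=\alpha_2^k\alpha_1^{-k}A_1^k.$$
So $\tau$ commutes with $A_1^k$ exactly when $n\mid k$, and $A_1^k=A_2^k$ exactly when $2n\mid k$.

The map $A_1$ has a fixed point with multiplier $c/2$, so $A_1$ and $A_2$ are non-special. Thus $A_1$ requires $N\ge d-1$ in Theorem C, and the diagonal has period $2d-2$ under $(A_1,A_2)$.

### Polyhedral examples

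We use a classical construction of Klein; see [DM]. Let $f(u,v)$ be a squarefree binary form whose zero set is a $K$-orbit of size $m$. Then $R_f=[-f_v:f_u]$ has degree $m-1$ and commutes with $K$.

This gives maps of degree $3$ for $\mathfrak A_4$, of degrees $5,7$ for $\mathfrak S_4$, and of degrees $11,19,29$ for $\mathfrak A_5$. A map commuting with $\mathfrak S_4$ or $\mathfrak A_5$ has at least six postcritical points, so it is non-special. This settles $d=5,7,11,19,29$ in Theorem B(ii).

For Theorem D with $d=5$, take the octahedral map $R_f$ of degree five, and elements $\alpha,\beta\in\mathfrak S_4$ of orders $3$ and $4$. The diagonal has period $12$ under $(\alpha R_f,\beta R_f)$.

Next take the tetrahedral map $R_f$ of degree three and $\nu\in\mathfrak S_4\setminus\mathfrak A_4$. Then $(\mathfrak A_4,\nu R_f)$ is a normal pair whose automorphism is conjugation by $\nu$. By the proof of Lemma 3(d), $\nu R_f$ is non-special.

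* If $\nu$ has order four, then $(\nu R_f)^k$ commutes with $\mathfrak A_4$ exactly when $4\mid k$. This settles $d=3$ in Theorem C.
* If $\nu$ has order two, put $R=\nu R_f$ and $B=R^2$. The maps $\mu$ and $\mu R$, for $\mu\in\mathfrak A_4$, give $24$ distinct elements of $G_B$. This settles $d=9$ in Theorem B(ii).

For $d=49$ we use the classical icosahedral covariant of degree seven. Let $W$ be the standard representation of the binary icosahedral group, and let $W'$ be its twist by the outer automorphism. The McKay graph $\widetilde E_8$ and the Clebsch–Gordan formula give $\operatorname{Sym}^7W\cong W'\oplus\operatorname{Sym}^5W$.

So there is a nonzero equivariant homogeneous polynomial map $W\to W'$ of degree seven. It has no base point on $\mathbb P^1$, because every orbit has at least twelve points. We obtain a normal pair $(\mathfrak A_5,R)$ with $\deg R=7$. After replacing $R$ by a suitable $\mu R$, we have $\phi^2=1$. As before, $B=R^2$ is non-special and $|G_B|\ge120$.

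This completes the proofs of Theorems B(ii), C and D.

## 7. Realizing the groups

**Proposition 7.** *Let $K$ be a finite Möbius group and let $\phi\in\operatorname{Aut}K$. There is a non-special $R$ such that $R\mu=\phi(\mu)R$ for all $\mu\in K$, and $C_\infty(R)=S(K,R)$.*

*Proof. Step 1: a supply of equivariant maps.* Let $\mathbb C(\theta)$ be the field of $K$-invariant rational functions. Let $\mathcal E$ be the set of $f\in\mathbb P^1(\mathbb C(z))$ with $f\mu=\phi(\mu)f$ for all $\mu\in K$. By Galois descent, $\mathcal E$ is the set of $\mathbb C(\theta)$-points of a smooth conic. By Tsen's theorem it is infinite.

Take distinct $f_0,f_1,f_\infty\in\mathcal E$. Let $M_z\in\mathrm{PGL}_2(\mathbb C(z))$ send $0,1,\infty$ to $f_0(z),f_1(z),f_\infty(z)$. Then $M_{\mu(z)}=\phi(\mu)M_z$, so
$$f_h(z)=M_z(h(z))$$
belongs to $\mathcal E$ for every $h\in\mathbb C(\theta)$. The degree of $f_h$ tends to infinity with that of $h$. We may therefore choose $f_0$ and $f_\infty$ of degree at least two.

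*Step 2: prescribing critical points.* Let $\Sigma$ be the finite $K$-invariant set of points that have a nontrivial stabilizer, or at which two of $f_0,f_1,f_\infty$ agree. Outside $\Sigma$, the map $\theta$ is unramified and $M_z$ is a holomorphic family of Möbius transformations. Normalize $\theta$ so that it has no pole in $\Sigma$.

Choose $a_1,\dots,a_4\in\mathbb C$ in distinct $K$-orbits, outside $\Sigma\cup\theta^{-1}(\infty)$, and not fixed by $f_\infty$. Choose distinct primes $p_1,\dots,p_4$ larger than $\deg f_0$ and $\deg f_\infty$. We seek a polynomial $h$ in $\theta$ with the following properties.

1. At $a_i$, the function $h$ has the same $p_i$-jet as the holomorphic germ $M_z^{-1}\bigl(a_i+(z-a_i)^{p_i}\bigr)$.
2. The function $h$ vanishes on $\Sigma$, and has poles on $\theta^{-1}(\infty)$, to such high order that $f_h$ has the same local degrees there as $f_0$ and $f_\infty$, respectively.
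3. At every point outside $\Sigma\cup\theta^{-1}(\infty)\cup\bigcup_iKa_i$, the local degree of $f_h$ is at most two.

Sufficiently high orders do achieve property 2, because $h\mapsto f_h$ is continuous on the projective line over the local field at each point.

By Hermite interpolation, properties 1 and 2 hold for all
$$h=P(\theta)+Q(\theta)\cdot\Pi(\theta).$$
Here $P$ and $Q$ are suitable fixed polynomials, the zeros of $Q$ are $\theta(\Sigma)$ and the $\theta(a_i)$, and $\Pi$ is any monic polynomial of a fixed large degree.

Let $z_0$ be a point as in property 3. The $2$-jet of $h$ at $z_0$ is a surjective affine function of $\Pi$, with values in $\mathbb C^3$. If $f_h$ has local degree at least three at $z_0$, this jet equals that of $z\mapsto M_z^{-1}(b)$ for some $b\in\mathbb P^1$. This is a condition of codimension at least two on $\Pi$. Since $z_0$ varies in a curve, a general $\Pi$ satisfies property 3.

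Put $R=f_h$. It fixes each $a_i$, permutes $Ka_i$, and has local degree $p_i$ on $Ka_i$. All its other local degrees are smaller than every $p_i$. It has four fixed critical points, so it is non-special.

*Step 3: the centralizer.* For a map $X$ and a prime $p$, let $\Omega_p(X)$ be the set of periodic points whose cycle contains a point of local degree divisible by $p$. This set does not change when $X$ is replaced by an iterate. By construction, $\Omega_{p_i}(R)=Ka_i$.

Apply Theorem A to $R$. We obtain $A,U,V$ and a normal pair $(K',R')$, with $A=\mu R'^j$ for some $\mu\in K'$ and $j\geq1$. Since $UV$ and $VU$ are iterates of $R$ and $A$, the map $U$ is a bijection from the periodic points of $A$ to those of $R$. If $A^n(z)=z$, the identity $R^nU=UA^n$ gives
$$\deg_zA^n=\deg_{U(z)}R^n. \tag{3}$$
So the four sets $\Omega_i=\Omega_{p_i}(A)$ are disjoint and have $|K|$ points each.

The group $K'$ commutes with an iterate of $A$, so it preserves each $\Omega_i$. A finite Möbius group has at most three non-free orbits. Hence some $\Omega_i$ contains a free $K'$-orbit, and $|K'|\le|K|$. By (2), $K$ embeds in $K'$. Thus $|K'|=|K|$, and this $\Omega_i$ is a single $K'$-orbit.

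The map $R'$ shares an iterate with $A$, so it permutes $\Omega_i$. By equivariance, it has constant local degree $e$ on $\Omega_i$. Then (3) gives $e^j=p_i$, so $j=1$ and $\deg R'=\deg R$.

Therefore $S(K,R)$ and $S(K',R')$ have the same number of elements of each degree. The degree-preserving embeddings $S(K,R)\subset C_\infty(R)\hookrightarrow S(K',R')$ force $C_\infty(R)=S(K,R)$. ∎

**Proof of sufficiency in Theorem B(i).** Let $K$ be a normal subgroup of $G$ that is isomorphic to a finite Möbius group, with $G/K$ cyclic of order $l$. Identify $K$ with that Möbius group. Choose $t\in G$ generating $G/K$, and put $\phi(\mu)=t\mu t^{-1}$ and $\kappa=t^l\in K$.

Take $R$ from Proposition 7, and set $B=\kappa^{-1}R^l$. Since $\phi(\kappa)=\kappa$ and $\phi^l$ is conjugation by $\kappa$, the map $B$ is central in $S(K,R)$. It shares an iterate with $R$, so it is non-special and $C(B)=S(K,R)$. Hence
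$$G_B\cong(K\rtimes_\phi\langle R\rangle)/\langle\kappa^{-1}R^l\rangle\cong G,$$
where the last isomorphism is the identity on $K$ and sends $R$ to $t$. ∎

## References

[Be] A. Beaumont, *On the centralizers of endomorphisms of the projective line*, arXiv:2512.13523.

[DM] P. Doyle, C. McMullen, *Solving the quintic by iteration*, Acta Math. 163 (1989), 151–180.

[GN] D. Ghioca, K. Nguyen, *Dynamics of split polynomial maps: uniform bounds for periods and applications*, Int. Math. Res. Not. (2017).

[Mi] J. Milnor, *On Lattès maps*, in *Dynamics on the Riemann Sphere*, Eur. Math. Soc., 2006, 9–43.

[MS] A. Medvedev, T. Scanlon, *Invariant varieties for polynomial dynamical systems*, Ann. of Math. 179 (2014), 81–177.

[P1] F. Pakovich, *Commuting rational functions revisited*, arXiv:1808.02774.

[P2] F. Pakovich, *Finiteness theorems for commuting and semiconjugate rational functions*, Conform. Geom. Dyn. 24 (2020), 202–229.

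[P3] F. Pakovich, *Invariant curves for endomorphisms of $\mathbb P^1\times\mathbb P^1$*, Math. Ann. 385 (2023), 259–307.

[P4] F. Pakovich, *Semigroups of rational functions: some problems and conjectures*, arXiv:2110.01507.

[P5] F. Pakovich, *Bounds on periods of curves for split rational maps*, arXiv:2611.29437.

[P6] F. Pakovich, *On symmetries of iterates of rational functions*, arXiv:2006.08154.

[R1] J. F. Ritt, *On the iteration of rational functions*, Trans. Amer. Math. Soc. 21 (1920), 348–356.

[R2] J. F. Ritt, *Permutable rational functions*, Trans. Amer. Math. Soc. 25 (1923), 399–448.
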